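# Martin boundaries of arbitrary open sets without a scale-invariant boundary Harnack principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\phi$ be an unbounded, nonlinear complete Bernstein function with $\phi(0+)=0$, and let $X$ be the process generated by $-\phi(-\Delta)$. We prove that the Martin compactification of every Greenian open set is its closure in $\mathbb R^d\cup\{\infty\}$ if and only if $X$ has no Gaussian component and has infinite variance. No scaling condition is assumed. Sufficiency follows from a universal modulus of continuity for ratios of harmonic functions in arbitrary open sets, which also holds on manifolds and fractals. We also construct a purely discontinuous subordinate Brownian motion for which the conclusion fails in a bounded set.

## 1. Introduction

### Previous results

For isotropic stable processes, Bogdan, Kulczycki and Kwaśnicki [BKK] identified the Martin boundary of every Greenian open set with its topological boundary. Nothing like this holds for Brownian motion. Which property of the process is responsible?

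The most general positive results are due to Juszczyszyn and Kwaśnicki [JK] and to Kim, Song and Vondraček [KSV1, KSV2]. They assume a boundary Harnack principle (BHP) whose constant is independent of the scale and of the open set. This is the role of Assumptions F1 and F2 in [KSV1].

Such a BHP has been proved for many processes [KSV3, KSV4, KM, BKuK, GK], notably by Cao and Chen [CC]. In $\mathbb R^d$ the hypotheses keep the order of the operator away from 2. A scale-dependent BHP holds more widely [BKuK, CW], but it does not give boundary limits. Indeed, [JK] shows that limits can fail to exist for Brownian motion plus a stable process on the line.

The uniform BHP is false whenever rescalings of the process converge to Brownian motion. To see this, take $D=\{|x_1|>r/8\}$ and compare the probabilities of leaving $B(0,r)$ to the right and to the left before being killed. So the existing method cannot treat, for example, $\int_0^1(-\Delta)^\alpha\,d\alpha$ at finite points, or jump kernels with tail $|x|^{-d-2}$ at infinity.

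We dispense with the uniform BHP for subordinate diffusions and find the exact conditions.

### Setting

Let $(\mathfrak X,d)$ be an unbounded geodesic metric space with compact closed balls, and let $m$ be a doubling Radon measure on it. Let $W$ be a conservative $m$-symmetric diffusion with a continuous transition density. We assume that, for some $\beta\ge2$,
$$
\frac{c_1e^{-c_2\Phi}}{m(B(x,t^{1/\beta}))}\le p_t(x,y)\le \frac{c_3e^{-c_4\Phi}}{m(B(x,t^{1/\beta}))},\qquad \Phi=\Big(\frac{d(x,y)^\beta}{t}\Big)^{\frac1{\beta-1}}. \tag{HK}
$$
Examples are uniformly elliptic divergence-form operators on $\mathbb R^d$, complete noncompact manifolds of nonnegative Ricci curvature, Carnot groups, and unbounded Sierpiński gaskets and carpets.

Let $S$ be an independent subordinator with unbounded Laplace exponent
$$\phi(\lambda)=b\lambda+\int_0^\infty(1-e^{-\lambda t})\mu(t)\,dt,$$
where $\mu$ is positive and non-increasing. Except in Theorem 4, we assume that
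$$
\frac{\mu(t)}{\mu(t+s)}\le L\,\frac{\mu(s)}{\mu(2s)}\qquad(0<s\le t). \tag{L}
$$
This holds with $L=1$ if $\mu$ is log-convex, and hence **for all complete Bernstein functions**. It also holds if $\mu(t)\le L\mu(2t)$ for all $t$.

The process is $X_t=W_{S_t}$. Its jump kernel is $j(x,y)=\int_0^\infty p_t(x,y)\mu(t)\,dt$. Note that $\phi'(\infty)=b$ and $\phi'(0+)=\mathbb E S_1$.

Write $\tau_U=\inf\{t\ge0:X_t\notin U\}$ and $B_r=B(o,r)$. A function $g$ is *regular harmonic* in $U$ if $g(x)=\mathbb E_xg(X_{\tau_U})$ on $U$. It is *harmonic* in $D$ if this holds for all open $U\Subset D$. For open $D$, let $\mathcal H(D,o,R)$ consist of the Borel functions $g:\mathfrak X\to[0,\infty)$ that are regular harmonic in $D\cap B_R$ and vanish on $B_R\setminus D$.

### Results

**Theorem 1.** There are $C,\gamma>0$, depending only on $L$, the doubling constant and the constants in (HK), with the following property. Let $D$ be any open set, $o\in\mathfrak X$ and $0<r\le R$. Let $f,g\in\mathcal H(D,o,R)$, with $f\le g$ everywhere and $g>0$ on $D\cap B_R$. Then
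$$
\operatorname*{osc}_{D\cap B_r}\frac fg\ \le\ \omega(r,R):=C\left(\frac{\phi'(r^{-\beta})}{\phi'(R^{-\beta})}\right)^{\gamma}.
$$

For complete Bernstein functions of the Laplacian, $C$ and $\gamma$ depend only on the dimension. Section 6 gives an example in which the modulus is logarithmic and is optimal up to the value of $\gamma$.

Call $D$ *Greenian* if $X$ killed on leaving $D$ is transient. Let $G_D$ be its Green function, set to zero off $D\times D$. Fix $x_0\in D$ and put $M(x,y)=G_D(x,y)/G_D(x_0,y)$. The Martin compactification [KW; KSV1, §3] adjoins to $D$ the limits of $M(\cdot,y_n)$ along sequences leaving every compact subset of $D$.

Let $\partial^*D$ be the boundary of $D$ in $\mathfrak X\cup\{\infty\}$. A Martin point lies *above* $z\in\partial^*D$ if it arises from a sequence $y_n\to z$. Thus there is exactly one Martin point above $z$ when $M(\cdot,z)=\lim_{y\to z}M(\cdot,y)$ exists.

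Put $\kappa_z=j(\cdot,z)$ for finite $z$, and $\kappa_\infty=1$. Following [BKK], call $z$ *accessible* if $G_D\kappa_z(x_0)=\infty$.

**Theorem 2.** Let $D$ be Greenian and $z\in\partial^*D$. Assume that $\phi'(\infty)=0$ if $z$ is finite, and that $\phi'(0+)=\infty$ if $z=\infty$.

(a) There is exactly one Martin point above $z$.

(b) If $z$ is accessible, then $M(\cdot,z)$ is a minimal harmonic function. Otherwise $M(\cdot,z)=G_D\kappa_z/G_D\kappa_z(x_0)$, which is not harmonic.

(c) If the assumption holds at every $z\in\partial^*D$, then the Martin compactification is $D\cup\partial^*D$.

**Theorem 3.** Let $W$ be Brownian motion in $\mathbb R^d$, $d\ge1$.

(a) Every Greenian open set has exactly one Martin point above each finite boundary point if and only if $X$ has no Gaussian component.

(b) Every unbounded Greenian open set has exactly one Martin point above $\infty$ if and only if $\mathbb E_0|X_1|^2=\infty$.

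Pure discontinuity alone is not enough, so (L) cannot simply be omitted.

**Theorem 4.** There are a subordinate Brownian motion on $\mathbb R$, with $b=0$ and with $\mu$ positive, non-increasing and of infinite mass, and a bounded open set $D$, such that at least two Martin points lie above $0\in\partial D$.

### Method

As in [Bo, BKK], we compare harmonic functions with mean exit times and reduce the oscillation scale by scale. Here the reduction at scale $\rho=T^{1/\beta}$ is only by a factor $1-c\varepsilon(T)$, where
$$v(T)=b+\int_0^Tt\mu(t)\,dt,\qquad \varepsilon(T)=\frac{T^2\mu(T)}{v(T)}.$$
The quantity $\varepsilon$ may tend to zero. The essential point is that the gain is *linear* in $\varepsilon$. Since $\varepsilon(T)\,dT/T=d\log v(T)$, the gains have infinite sum exactly when $v(0+)=0$ at small scales, or $v(\infty)=\infty$ at large scales. This resembles Hajnal's criterion for weak ergodicity of products of positive matrices.

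## 2. Preliminaries

In Sections 2–4, constants depend only on the quantities listed in Theorem 1 and on any displayed subscripts. We always write $T=\rho^\beta$, and $P_t$ denotes the semigroup of $W$.

### The heat kernel

We use two standard consequences of (HK); see [BGK]. The first is the exit estimate
$$
e(\alpha):=\sup_{y,h}\mathbb P_y\Big(\sup_{s\le\alpha h^\beta}d(W_s,y)\ge h\Big)\to0\qquad(\alpha\to0). \tag{2.1}
$$
The second is the parabolic Harnack inequality together with its Hölder estimate. These give $\theta\in(0,1]$ such that, for $t\ge T$, $y\in B_{4\rho}$ and all $w$,
$$
p_t(y,w)\le Cp_{t+T}(o,w),\qquad |p_t(y,w)-p_t(o,w)|\le C\Big(\frac{d(y,o)}\rho\Big)^\theta p_{t+T}(o,w). \tag{2.2}
$$

Put $\bar p(w)=\inf\{p_s(o,w):n_0T\le s\le2n_0T\}$. If the constants $n_0$ and $\Gamma$ are large enough, then for $t\le2T$, $y\in B_{4\rho}$ and all $w$,
$$
p_t(y,w)\le C\Big(\frac tT\Big)^3\Big(\frac{\rho}{t^{1/\beta}\vee d(y,w)}\Big)^\Gamma\bar p(w). \tag{2.3}
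$$
Indeed, doubling gives $m(B_\rho)/m(B(y,t^{1/\beta}))\le C(t/T)^3(\rho/t^{1/\beta})^\Gamma$. Split $e^{-c_4\Phi}$ into two equal factors. One is at most $C\big(t^{1/\beta}/(t^{1/\beta}\vee d(y,w))\big)^\Gamma$. For large $n_0$ the other is at most $Cm(B_\rho)\bar p(w)$, by the lower bound in (HK).

### Stopping times

Stopping times refer to the filtration of $(X,S)$, which is the space-time process $(W_t,t)$ subordinated by $S$. This pair jumps from $(y,a)$ to $(w,a+t)$ at rate $p_t(y,w)\mu(t)\,m(dw)\,dt$. We call $t$ the *duration* of the jump.

For $g\in\mathcal H(D,o,R)$ and a stopping time $\eta\le\tau_{B_R}$, the strong Markov property gives
$$
g(x)\le\mathbb E_xg(X_\eta),\quad\text{with equality if }\eta\le\tau_{D\cap B_R}. \tag{2.4}
$$

### Good radii

Monotonicity of $\mu$ gives
$$
\varepsilon\le2,\qquad \frac{v(2T)}{v(T)}\le1+\tfrac32\varepsilon(T)\le4,\qquad e^{-1}v(T)\le\phi'(1/T)\le3v(T). \tag{2.5}
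$$
Call $T\in2^{\mathbb Z}$, and the radius $\rho=T^{1/\beta}$, *good* if $\mu(2^{-i}T)\le6^i\mu(T)$ for all $i\ge1$. For good $T$,
$$
\int_0^Tt^2\mu(t)\,dt\le CT^3\mu(T),\qquad \mu(t)\le C\mu(t+T)\quad(t\ge T). \tag{2.6}
$$
The second bound follows by applying (L) twice with $s=T/2$. This is our only use of (L).

Put $j^T(y,w)=\int_T^\infty p_t(y,w)\mu(t)\,dt$. Integrating over $[n_0T,2n_0T]$ gives, for good $T$,
$$
T\mu(T)\,\bar p(w)\le Cj^T(o,w). \tag{2.7}
$$

**Lemma 5.** Let $0<\delta<1$ and $r\le R$. There are good radii $\rho_1>\dots>\rho_n$ in $[4r/\delta,R/4]$, possibly with $n=0$, such that $\rho_{k+1}\le\delta\rho_k/4$ and
$$\sum_{k=1}^n\varepsilon(\rho_k^\beta)\ge c_\delta\log\frac{v(R^\beta)}{v(r^\beta)}-C_\delta.$$
Arbitrarily small good radii always exist. Arbitrarily large ones exist if $\phi'(0+)=\infty$.

*Proof.* Let $T$ be dyadic. Since $t^2\mu(t)$ is bounded near $0$, some $i\ge0$ maximizes $6^{-i}\mu(2^{-i}T)$. Then $T'=2^{-i}T$ is good, and $\varepsilon(T)\le(2/3)^i\varepsilon(T')$.

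Sum this over the dyadic $T$ in an interval $[T_1,T_2]$ with dyadic endpoints. The terms with $T'<T_1$ contribute at most $4$. Hence, by (2.5),
$$\tfrac23\log\frac{v(T_2)}{v(T_1)}\le\sum_{T\in[T_1,T_2]}\varepsilon(T)\le4+3\sum_{\text{good }T\in[T_1,T_2]}\varepsilon(T).$$
Take the largest such interval whose radii lie in $[4r/\delta,R/4]$. By (2.5), the logarithm differs from the one in the statement by at most $C_\delta$. If there is no such interval, $n=0$ suffices.

Finally, choose an integer $l$ with $2^{-l/\beta}\le\delta/4$, and keep the residue class of $\log_2T$ modulo $l$ that has the largest sum. The last two assertions follow from $T'\le T$ and from letting $R\to\infty$. ∎

## 3. Three estimates

Define
$$K_\rho(y,w)=\begin{cases}j^T(y,w),&w\in B_{2\rho},\\ j(y,w),&w\notin B_{2\rho},\end{cases}\qquad K_\rho u(y)=\int K_\rho(y,w)u(w)\,m(dw).$$

**Lemma 6.** If $\rho$ is good, $y\in B_\rho$ and $w\in\mathfrak X$, then
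$$|K_\rho(y,w)-K_\rho(o,w)|\le C_1\big(d(y,o)/\rho\big)^\theta K_\rho(o,w).$$

*Proof.* By (2.2) and (2.6), durations $t\ge T$ contribute at most $C(d(y,o)/\rho)^\theta j^T(o,w)$.

Durations $t<T$ occur only when $w\notin B_{2\rho}$. For them,
$$|p_t(y,w)-p_t(o,w)|\le C\Big(\frac{d(y,o)}{t^{1/\beta}}\Big)^\theta\big(p_t(y,w)+p_t(o,w)+p_{2t}(o,w)\big).$$
This follows from (2.2) at radius $t^{1/\beta}$ if $d(y,o)\le t^{1/\beta}$, and is trivial otherwise. By (2.3), the right side is at most $C(d(y,o)/\rho)^\theta(t/T)^2\bar p(w)$. Integrate against $\mu$ and use (2.6) and (2.7). ∎

**Lemma 7.** For every finite stopping time $\eta$ and every $\rho>0$,
$$\mathbb P_x(d(X_\eta,x)\ge\rho)\le C\phi(1/T)\,\mathbb E_x\eta.$$

*Proof.* We use Burkholder's good-$\lambda$ argument. Let $\sigma$ be a stopping time of $W$, and let $H_h$ be the first time that $d(W,x)=h$. Fix $\alpha$ with $e(\alpha)\le2^{-\beta-1}$. By the strong Markov property at $H_h$,
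$$\mathbb P_x(H_{2h}\le\sigma)\le\frac{\mathbb E_x\sigma}{\alpha h^\beta}+e(\alpha)\,\mathbb P_x(H_h\le\sigma).$$
So the finite number $Q=\sup_{h\le\rho}h^\beta\mathbb P_x(H_h\le\sigma)$ satisfies $Q\le C\mathbb E_x\sigma+Q/2$. Hence $\mathbb P_x(H_\rho\le\sigma)\le C\mathbb E_x\sigma/T$.

Conditionally on $S$, the time $\sigma=S_\eta\wedge T$ is a stopping time of $W$, because $\{S_\eta<t\}=\bigcup_{q\in\mathbb Q_+}\{\eta<q,\ S_q<t\}$. Therefore
$$\mathbb P_x(d(X_\eta,x)\ge\rho)\le\mathbb P_x(S_\eta\ge T)+\frac CT\mathbb E_x[S_\eta\wedge T]\le C\,\mathbb E_x\big[1-e^{-S_\eta/T}\big].$$
By Dynkin's formula, the last expectation is at most $\phi(1/T)\mathbb E_x\eta$. ∎

**Lemma 8.** If $\rho\le R/4$ is good and $g\in\mathcal H(D,o,R)$, then
$$\phi(1/T)\sup_{B_{2\rho}}g\le\frac{CJ}{\varepsilon(T)},\qquad\text{where } J=\int j^T(o,w)g(w)\,m(dw).$$

*Proof.* We may assume $J<\infty$. We may also assume that $g$ is bounded, since the functions $\mathbb E_x(g\wedge n)(X_{\tau_{D\cap B_R}})$ belong to $\mathcal H(D,o,R)$ and increase to $g$. Put $Q=\int\bar pg\,dm$. By (2.7),
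$$Q\,v(T)/T\le CJ/\varepsilon(T). \tag{3.1}$$

Fix $\alpha\le1$ with $e(\alpha)\le2^{-\Gamma-\beta-1}$. For $x\in B_{3\rho}$ and $h\le\rho$, put
$$t=\alpha h^\beta,\qquad \zeta=\inf\{s:S_s\ge t\},\qquad \eta=\zeta\wedge\tau_{B(x,h)}.$$
Since $\mathbb P(S_s<t)\le e^{1-s\phi(1/t)}$, we have $\mathbb E\zeta\le e/\phi(1/T)$. By (2.4) and independence,
$$g(x)\le\mathbb E\big[P_{S_\zeta}g(x)\big]+\mathbb E_x[g(X_\eta);\eta<\zeta].$$
We split each of the two terms into two parts.

*First term, $S_\zeta>2T$.* By the compensation formula, (2.2) and (2.6), this part is at most
$$\mathbb E\zeta\int_{2T}^\infty P_ag(x)\mu(a-T)\,da\le CJ\,\mathbb E\zeta.$$

*First term, $S_\zeta\le2T$.* Apply Wald's identity to $S$ with its jumps larger than $2T$ removed. It shows that this event has probability at most $v(2T)\mathbb E\zeta/t$. Since $S_\zeta\ge t$, (2.3) bounds this part by $C(\rho/h)^{\Gamma+\beta}Q\,v(T)\,\mathbb E\zeta/T$.

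*Second term, $X_\eta\notin B(x,2h)$.* At time $\eta$ there is a jump of length at least $h$ and duration less than $T$. By (2.3), this part is at most
$$C(\rho/h)^\Gamma Q\,\mathbb E\zeta\int_0^T(a/T)^3\mu(a)\,da\le C(\rho/h)^\Gamma Q\,v(T)\,\mathbb E\zeta/T.$$

*Second term, $X_\eta\in B(x,2h)$.* When $\eta<\zeta$, the diffusion $W$ leaves $B(x,h)$ before time $t$. So this part is at most $e(\alpha)\sup_{B(x,2h)}g$.

Together with (3.1), these bounds give
$$g(x)\le2^{-\Gamma-\beta-1}\sup_{B(x,2h)}g+C\Big(\frac\rho h\Big)^{\Gamma+\beta}I,\qquad I=\frac J{\varepsilon(T)\phi(1/T)}.$$
Let $s_n$ be the supremum of $g$ on $B_{(3-2^{-n})\rho}$, and take $h=2^{-n-2}\rho$. Then
$$s_n\le2^{-\Gamma-\beta-1}s_{n+1}+C2^{n(\Gamma+\beta)}I.$$
The sequence $(s_n)$ is bounded, so iteration yields $s_0\le CI$. ∎

## 4. Proof of Theorem 1

**Lemma 9.** Let $\rho\le R/4$ be good. Let $\delta\in(0,1)$ satisfy $C_1\delta^\theta\le1/2$, and assume $D\cap B_{\delta\rho/2}\neq\emptyset$. If $g\in\mathcal H(D,o,R)$, then $K_\rho g(o)<\infty$.

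Suppose further that $u$ is a difference of two members of $\mathcal H(D,o,R)$ and that, for some $\lambda\ge0$,
$$u\ge0\ \text{ on }B_{2\rho},\qquad K_\rho u\ge\lambda K_\rho g(o)\ \text{ on }B_{\delta\rho}.$$
Then $u\ge c_\delta\lambda\,\varepsilon(T)\,g$ on $B_{\delta\rho/2}$.

*Proof.* Let $x\in D\cap B_{\delta\rho/2}$. Let $\xi$ be the time of the first jump of duration greater than $T$. Put
$$\eta=\tau_{D\cap B_{\delta\rho}}\wedge\xi,\qquad E=\{\eta<\xi,\ X_\eta\in B_{2\rho}\}.$$
Then $0<\mathbb E_x\eta<\infty$. The complement of $E$ is the event that some jump in $(0,\eta]$ has duration greater than $T$ or lands outside $B_{2\rho}$. Such a jump can occur only at time $\eta$. So (2.4) and the compensation formula give
$$
g(x)=\mathbb E_x[g(X_\eta);E]+\mathbb E_x\int_0^\eta K_\rho g(X_s)\,ds. \tag{4.1}
$$
By Lemma 6, $\frac12K_\rho g(o)\le K_\rho g\le2K_\rho g(o)$ on $B_{\delta\rho}$. In particular $K_\rho g(o)<\infty$.

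On $E$ we have $g(X_\eta)=0$ unless $d(X_\eta,x)\ge\delta\rho/2$. By Lemma 7, concavity of $\phi$ and Lemma 8,
$$g(x)\le\Big(C_\delta\,\phi(1/T)\sup_{B_{2\rho}}g+2K_\rho g(o)\Big)\mathbb E_x\eta\le\frac{C_\delta}{\varepsilon(T)}K_\rho g(o)\,\mathbb E_x\eta.$$
By linearity (4.1) also holds for $u$, and it gives $u(x)\ge\lambda K_\rho g(o)\,\mathbb E_x\eta$. ∎

*Proof of Theorem 1.* Assume $D\cap B_r\ne\emptyset$. Fix $\delta$ with $\delta^\theta\le1/2$ and $C_1\delta^\theta\le1/16$. Take $\rho_1,\dots,\rho_n$ from Lemma 5, and put $\rho_0=\infty$ and $\rho_{n+1}=r/2$. Write $\varepsilon_k=\varepsilon(\rho_k^\beta)$.

Let $\omega_0=1$, and for $k\geq 1$ let $\omega_k$ be the oscillation of $f/g$ on $D\cap B_{2\rho_k}$. With $c_\delta$ from Lemma 9, put $c_*=(c_\delta\wedge1)/4$ and
$$\bar\omega_0=\bar\omega_1=1,\qquad\bar\omega_{k+1}=(1-c_*\varepsilon_k)\bar\omega_k\ge\bar\omega_k/2.$$
We prove by induction that $\omega_k\le\bar\omega_k$. This is clear for $k\le1$. Suppose it holds up to $k$, where $1\le k\le n$. If $\omega_k\le\bar\omega_k/2$ there is nothing to prove, so assume $\omega_k>\bar\omega_k/2$.

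Write $K=K_{\rho_k}$. Let $a$ and $a'$ be the infimum and supremum of $f/g$ on $D\cap B_{2\rho_k}$. The functions $f-ag$ and $a'g-f$ add up to $\omega_kg$. Replacing $f$ by $g-f$ if necessary, we may therefore assume that $u=f-ag$ satisfies
$$Ku(o)\ge\tfrac12\omega_kKg(o).$$
We have $u\ge0$ on $B_{2\rho_k}$, and $|u|\le\omega_ig$ on $B_{2\rho_i}$ for $0\le i\le k$.

Let $y\in B_{\delta\rho_k}$. For $w\in B_{2\rho_{k-1}}$, Lemma 6 gives
$$|K(y,w)-K(o,w)|\le C_1\delta^\theta K(o,w).$$
For $w\in B_{2\rho_i}\setminus B_{2\rho_{i+1}}$ with $i\le k-2$, we have $K(\cdot,w)=K_{\rho_{i+1}}(\cdot,w)$. Lemma 6 at radius $\rho_{i+1}$ then gives the same bound with $\delta^{\theta(k-i)}$ in place of $\delta^\theta$. Since $\omega_i\le2^{k-i}\bar\omega_k$,
$$|Ku(y)-Ku(o)|\le C_1\max_{0\le i<k}\big(\delta^{\theta(k-i)}\omega_i\big)Kg(o)\le2C_1\delta^\theta\bar\omega_kKg(o)\le\tfrac14\omega_kKg(o).$$
So Lemma 9 applies with $\lambda=\omega_k/4$. It gives $f/g\ge a+c_*\varepsilon_k\omega_k$ on $D\cap B_{2\rho_{k+1}}$. Thus $\omega_{k+1}\le\bar\omega_{k+1}$.

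We conclude that $\omega_{n+1}\le\exp(-c_*\sum_k\varepsilon_k)$. Lemma 5 and (2.5) finish the proof. ∎

**Corollary 10.** Let $f,g\in\mathcal H(D,o,R)$ be positive on $D\cap B_R$. If $\omega(r,R)\le1/4$, then
$$\frac{f(x)g(x')}{f(x')g(x)}\le1+8\,\omega(r,R)\qquad(x,x'\in D\cap B_r).$$

*Proof.* Normalize so that $f(x')=g(x')$, and apply Theorem 1 to $f$ and $f+g$. ∎

## 5. Proof of Theorem 2

We use standard facts about Green functions [BG, Ch. VI]. The function $G_D$ is symmetric, and $G_D(\cdot,y)$ is regular harmonic in each bounded open $U\subset D$ with $y\notin\overline U$. Its value at $y$ plays no role in that identity. It is positive in $D$ because $j>0$. It is finite almost everywhere, and hence finite off the diagonal by (4.1) and Lemma 8, which extend to $[0,\infty]$-valued functions by monotone convergence.

If $p=G_D\varphi<\infty$ with $\varphi\ge0$, and open sets $U_n\Subset D$ increase to $D$, then
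$$\mathbb E_xp(X_{\tau_{U_n}})=\mathbb E_x\int_{\tau_{U_n}}^{\tau_D}\varphi(X_t)\,dt\to0. \tag{5.1}$$

For open $A\subset D$ with entrance time $T_A$, write $\Pi_Ah(x)=\mathbb E_x[h(X_{T_A});T_A<\tau_D]$. The next lemma rests on Hunt's classical approximation of reduced functions.

**Lemma 11.** Let $h\ge0$ be harmonic in $D$ and vanish off $D$. Suppose that $h=\Pi_{D\cap N}h$ for arbitrarily small open neighbourhoods $N$ of $z\in\partial^*D$. If $M(\cdot,z)$ exists, then $h=h(x_0)M(\cdot,z)$.

*Proof.* Fix $x\in D$ and let $A=D\cap N$, with $x,x_0\notin\overline N$. The inequalities
$$p(x_0)\inf_AM(x,\cdot)\le p(x)\le p(x_0)\sup_AM(x,\cdot)$$
hold for every $p=G_D\varphi$ with $\varphi\ge0$ vanishing off $A$.

The function $h$ is excessive for the killed process, so it is an increasing limit of bounded potentials $G_D\psi$. Put $A_t=\int_0^t1_A(X_s)\,ds$ and $w_n(x)=\mathbb E_x\int_0^{\tau_D}e^{-nA_t}\psi(X_t)\,dt$. By the Markov property, and because $A$ is open,
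$$G_D(n1_Aw_n)(x)=\mathbb E_x\int_0^{\tau_D}(1-e^{-nA_t})\psi(X_t)\,dt\ \uparrow\ \Pi_AG_D\psi(x).$$
So the inequalities pass to $\Pi_Ah=h$. Now shrink $N$. ∎

**Step 1: existence of the limit.** If $z$ is finite, apply Corollary 10 with $o=z$ to $G_D(x,\cdot)$ and $G_D(x_0,\cdot)$, where $x,x_0\notin\overline B_R$. Let $r\to0$.

If $z=\infty$, apply it with $o=x_0$ to $G_D(\cdot,y)$ and $G_D(\cdot,y')$, where $y,y'\notin\overline B_R$. Let $R\to\infty$ with $r$ fixed.

In both cases $\omega(r,R)\to0$. Hence $u=M(\cdot,z)$ exists, and is finite and positive on $D$. This proves (a). Moreover, for every neighbourhood $N$ of $z$,
$$M(x,y)/u(x)\to1\quad\text{as }y\to z,\text{ uniformly in }x\in D\setminus N. \tag{5.2}$$
In particular $u(x)G_D(x_0,y)\le2G_D(x,y)$ for $x\in D\setminus N$ and $y$ near $z$. Integrating in $y$ and using transience, we obtain a finite potential $p_N=G_D\varphi$ with
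$$u\le p_N\quad\text{on }D\setminus N. \tag{5.3}$$

**Step 2: accessible points.** Put $\lambda(w)=1$ if $z$ is finite, and $\lambda(w)=j(x_0,w)$ if $z=\infty$. For open $U\Subset D$, Lemma 6 shows that
$$\frac{j(y,w)}{\kappa_z(y)\lambda(w)}\to1\quad\text{as }w\to z,\text{ uniformly in }y\in U. \tag{5.4}$$
For finite $z$, use symmetry of $j$ and a small good radius around $z$. For $z=\infty$, use large good radii around $x_0$; in this case $U$ may be any bounded set.

Let $x\in U$ and $\overline N\cap\overline U=\emptyset$. Let $y\to z$ in the identity $M(x,y)=\mathbb E_xM(X_{\tau_U},y)$. By (5.2),
$$u(x)-\mathbb E_x[u(X_{\tau_U});X_{\tau_U}\notin N]=\lim_{y\to z}\int_NG_U[j(\cdot,w)](x)\,M(w,y)\,m(dw).$$
Shrinking $N$ and using (5.4), we get
$$u(x)-\mathbb E_xu(X_{\tau_U})=c\,G_U\kappa_z(x),\qquad c=\lim_{N\downarrow\{z\}}\limsup_{y\to z}\int_N\lambda\,M(\cdot,y)\,dm.$$
The constant $c$ does not depend on $U$. If $z$ is accessible, take $x=x_0$ and let $U\uparrow D$. This forces $c=0$, so $u$ is harmonic.

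Now let $0\le h\le u$ be harmonic, and put $A=D\cap N$. Stopping at $T_A\wedge\tau_{U_n}$ and using (5.3) gives
$$h(x)\le\Pi_Ah(x)+\mathbb E_xp_N(X_{\tau_{U_n}}).$$
By (5.1) and excessivity, $h=\Pi_Ah$. Lemma 11 shows that $h$ is a multiple of $u$. Thus $u$ is minimal.

**Step 3: inaccessible infinity.** Take $o=x_0$. For $n>R$, the function
$$f_n(x)=\mathbb P_x(X_{\tau_{D\cap B_R}}\notin B_n)\Big/\int_{\mathfrak X\setminus B_n}j(o,w)\,m(dw)$$
belongs to $\mathcal H(D,o,R)$. By (5.4), $f_n(x)\to\mathbb E_x\tau_{D\cap B_R}$. Apply Corollary 10 to $f_n$ and $G_D(\cdot,y)$. Let $n\to\infty$, then $y\to\infty$, then $R\to\infty$. This gives $u(x)=\mathbb E_x\tau_D/\mathbb E_{x_0}\tau_D$.

**Step 4: inaccessible finite points.** Take $o=z$, $f=G_D(x,\cdot)$ and $g=f+G_D(x_0,\cdot)$. Then $\int g\kappa_z\,dm<\infty$. Near $z$ this follows from Step 1 and inaccessibility, and away from $z$ it follows from Lemma 9.

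Let $\ell=\lim_{y\to z}f(y)/g(y)$. The formula in (b) is equivalent to $\int(f-\ell g)\kappa_z\,dm=0$. Suppose that it fails. Replacing $f$ by $g-f$ if necessary, we may assume that the integral is positive.

Put $a(\rho)=\inf_{D\cap B_{2\rho}}f/g$ and $u_\rho=f-a(\rho)g$. Then $|u_\rho|\le g$, and dominated convergence gives
$$\frac{K_\rho u_\rho(z)}{K_\rho g(z)}\to\frac{\int(f-\ell g)\kappa_z\,dm}{\int g\kappa_z\,dm}>0\qquad(\rho\to0).$$
By Lemma 6, there are fixed $\delta,\lambda>0$ for which Lemma 9 applies to $u_\rho$ at every small good radius. Hence $a(\delta\rho/4)\ge a(\rho)+c\,\varepsilon(\rho^\beta)$ at all such radii.

Sum this along the radii of Lemma 5 and let $r\to0$. Since $v(0+)=0$, this contradicts $a\le1$.

Finally, a positive finite potential is not harmonic, by (5.1). This completes (b).

**Step 5: the compactification.** By (a), the identity on $D$ extends to a continuous map from the compact space $D\cup\partial^*D$ onto the Martin compactification. It remains to prove injectivity. Suppose that $z\ne z'$ have the same kernel $u$. By (b), either both points are accessible or neither is.

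If both are accessible, apply (5.3) to disjoint neighbourhoods of $z$ and $z'$. The harmonic function $u$ is then dominated on all of $D$ by a finite potential. By (5.1), $u=0$, a contradiction.

If neither is accessible, the uniqueness principle for potentials [BG, Ch. VI] gives $\kappa_z=c\kappa_{z'}$ almost everywhere on $D$. We may assume that $z$ is finite. Then $b=0$, so $\int_0^1\mu=\infty$. By Fatou's lemma and (HK), $\kappa_z(y)\to\infty$ as $y\to z$. But $\kappa_{z'}$ is bounded near $z$, a contradiction. ∎

## 6. Proof of Theorem 3

Let $W$ have generator $\Delta$. The first coordinate $Y$ of $X$ has characteristic exponent $\phi(\xi^2)$ and variance $2\phi'(0+)$ at time $1$. Sufficiency in (a) and (b) is Theorem 2. We prove necessity.

**(a)** Let $b>0$. We use a reflection argument, as in the example in [JK]. Put $D=\{|x|<1,\ x_1\ne0\}$ and $s(y)=\mathbb E_y\tau_D$.

The $1$-resolvent density of $Y$ is
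$$u^1(t)=\frac1{2\pi}\int_{\mathbb R}\frac{\cos\xi t}{1+\phi(\xi^2)}\,d\xi.$$
Since $\phi(\xi^2)\ge b\xi^2$, we have $u^1(0)-u^1(t)\le|t|/(2b)$. The hitting time $T_0$ of $0$ by $Y$ satisfies $\mathbb E_ye^{-T_0}=u^1(y_1)/u^1(0)$ [Be, Ch. II]. As $\tau_D\le T_0$, the resolvent equation gives
$$s(y)\le(1+\|s\|_\infty)\,\mathbb E_y[1-e^{-\tau_D}]\le C|y_1|. \tag{6.1}$$

Apply Lemma 8 to $G_D(\cdot,y)$ with $o=x$. Since $j^T$ is bounded,
$$G_D(x,y)\le C_\delta\, s(y)\qquad(|x|\ge\delta,\ |y|<\delta/2).$$
For fixed $x\in D$, (4.1) also gives $G_D(x,y)\ge c(x)s(y)$ for small $y$.

Suppose that only one Martin point lies above $0$. Then $G_D(-x,y)/G_D(x,y)$ has a limit in $(0,\infty)$ as $y\to0$. Replacing $y$ by $-y$ inverts this ratio, so the limit is $1$.

Let $w(x)=x_1\chi(x)$, where $\chi\in C_c^\infty(B(0,1))$ is radial and equals $1$ near $0$. The function $\varphi=\phi(-\Delta)w$ is bounded, continuous and odd. Dynkin's formula gives $w=G_D\varphi$, so
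$$2w(y)=\int_D\big(G_D(x,y)-G_D(-x,y)\big)\varphi(x)\,dx.$$
The part over $|x|\ge\delta$ is $o(s(y))$ by bounded convergence. The remaining part is at most $2s(y)\sup_{|x|<\delta}|\varphi|$ in absolute value. Since $\varphi(0)=0$, we get $y_1=o(s(y))$ as $y\to0$. This contradicts (6.1).

**(b)** Let $\phi'(0+)<\infty$ and $D=\{|x_1|>1\}$. Choose a smooth even probability density $\chi$ supported in $(-1,1)$, and put
$$w(t)=\frac{\phi'(0+)}\pi\int_{\mathbb R}\frac{1-\cos\xi t}{\phi(\xi^2)}\,\hat\chi(\xi)\,d\xi. \tag{6.2}$$
By dominated convergence, $w(t)/|t|\to1$ as $|t|\to\infty$. By Fubini's theorem and Fourier inversion,
$$w(Y_t)-2\phi'(0+)\int_0^t\chi(Y_s)\,ds$$
is a martingale. The process $Y$ is a square-integrable martingale, so optional stopping applies to both at integrable stopping times. Also $Y$ is recurrent, so $\tau_D<\infty$ almost surely. Define
$$h_\pm(x)=w(x_1)\pm x_1-\mathbb E_x\big[w(Y_{\tau_D})\pm Y_{\tau_D}\big].$$
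The last term is bounded. The functions $h_\pm$ vanish off $D$ and are regular harmonic in each set $\{1<|x_1|<R\}$.

For $\epsilon>0$, the function $h_\pm+\epsilon w(x_1)$ tends to $+\infty$ as $|x_1|\to\infty$. By optional stopping it is at least $-\epsilon\sup_{[-1,1]}|w|$. Hence $h_\pm\ge0$.

Optional stopping also gives $h_\pm=\Pi_Ah_\pm$ for $A=D\cap\{|x|>R\}$. If only one Martin point lay above $\infty$, Lemma 11 would make $h_+$ and $h_-$ proportional. But $h_\pm(x)=|x_1|\pm x_1+o(|x_1|)$ as $|x_1|\to\infty$. ∎

**Sharpness of Theorem 1.** Take $d=1$ and the complete Bernstein function $\phi(\lambda)=\lambda/\log(1+\lambda)-1$. Let $g$ be (6.2) with $\hat\chi=1$. This is a multiple of the compensated potential kernel, so $g\in\mathcal H(\mathbb R\setminus\{0\},0,1)$. The formula gives $g(t)\ge|t|$ everywhere, and $g(t)\asymp|t|\log(1/|t|)$ near $0$. For $f(t)=(g(t)+t)/2$,
$$\operatorname*{osc}_{0<|t|<r}\frac fg\asymp\frac1{\log(1/r)}\asymp\phi'(r^{-2})\qquad(r\to0).$$

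## 7. Proof of Theorem 4

Irregular subordinators were used in [MM] to disprove the elliptic Harnack inequality. Our construction uses gaps in $D$ that force jumps from far in a Gaussian tail. Such jumps strongly prefer the nearer side of the origin.

### Construction

Let $p_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$, and set
$$\rho_k=\exp(-2^{k^2}),\qquad\Lambda_k=\sqrt{3\log(1/\rho_k)},\qquad a_k=\Lambda_k\rho_k,\qquad y_k=k\rho_k/\Lambda_k.$$
Take $b=0$ and
$$\mu(t)=e^{-t}+\sum_{k\ge1}2^{-k}\rho_k^{-4}1_{(0,\rho_k^2]}(t),\qquad\nu(x)=\int_0^\infty p_t(x)\mu(t)\,dt.$$
Then $\int t\mu(t)\,dt<\infty$ and $\int\mu=\infty$. For a large $k_0$, let
$$I_k=(a_{k+1},y_k),\qquad D=\bigcup_{k\ge k_0}\big(I_k\cup(-I_k)\big),\qquad f=G_D1_{I_{k_0}}.$$
We have $f\le1$ when $k_0$ is large. We will prove that
$$f(-x)\le\tfrac12f(x)\qquad(x\in D,\ x>0). \tag{7.1}$$
In the proof, $o(1)$ refers to $k\to\infty$, and all estimates are independent of $k_0$. Note that $2^k$, $\Lambda_k$ and $\rho_{k-1}$ are all $\rho_k^{o(1)}$, and that $y_k=o(a_k)$.

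### Jump rates

We use two bounds.

**(J1)** Jumps of duration greater than $\rho_k^2$ have total rate $\rho_k^{o(1)}$. They contribute at most $C2^{-k}\rho_{k-1}^{-3}$ to the density $\nu$.

**(J2)** For fixed $\lambda,q>0$, jumps of duration at most $\lambda\rho_k^2$ and length at least $(q-o(1))a_k$ have total rate at most $\rho_k^{-2+3q^2/(4\lambda)+o(1)}$.

The first is immediate from the definition of $\mu$. The second follows from
$$\int_0^\tau2e^{-u^2/4t}\mu(t)\,dt\le C\tau^{-1}e^{-u^2/4\tau}\qquad(u^2\ge4\tau).$$

### Exit times

Write $s_I(x)=\mathbb E_x\tau_I$ and $s_k=s_{I_k}$. Put $V(r)=\big(\int(1\wedge x^2/r^2)\nu(x)\,dx\big)^{-1/2}$. For a symmetric pure-jump Lévy process on $\mathbb R$ with unbounded exponent, and any bounded open interval $I$,
$$s_I(x)\asymp V(\operatorname{dist}(x,I^c))\,V(|I|)$$
with absolute constants [GR, Prop. 3.5; BGR, §2.2].

In our case $V(r)\asymp2^{k/2}r$ for $\rho_{k+1}\le r\le\rho_k$. Hence
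$$s_k(z)\le C2^ky_kz\ \text{ on }I_k,\qquad s_k(z)\ge\rho_{k+1}^{1+o(1)}\ \text{ if }\ \rho_{k+1}\le z-a_{k+1}\le2\rho_{k+1}. \tag{7.2}$$

Let $I'=(a_{k+1},2\eta y_k)$ and $I''=(\eta y_k,y_k)$, where $\eta>0$ is a small absolute constant. The same estimates, together with $V(\lambda r)\le\lambda V(r)$ for $\lambda\ge1$, give $s_{I'}\le s_k/2$ everywhere and $s_{I''}\ge cs_k$ on $I_k\setminus I'$. By the strong Markov property,
$$G_{I_k}1_{I''}(x)\ge\mathbb E_xs_{I''}(X_{\tau_{I'}})\ge c\,(s_k-s_{I'})(x)\ge\tfrac c2s_k(x). \tag{7.3}$$

### Error terms

For $|x|<y_k$, define
$$O_{k_0}(x)=1_{\{x>0\}},\qquad O_k(x)=\int_{|z|>a_k}\nu(z-x)f(z)\,dz\quad(k>k_0).$$
The interval $I_k$ is at positive distance from the rest of $D$. So for $x\in I_k$ we have $f(\pm x)=G_{I_k}F_k^\pm(x)$, where $F_k^\pm(x)=O_k(\pm x)+E_k^\pm(x)$ and
$$E_k^\pm(x)=\int_{I_k}\nu(z+x)f(\mp z)\,dz+\int_{|z|<y_{k+1}}\nu(z\mp x)f(z)\,dz.$$
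Put $\Omega_k=\sup O_k$ and $N_k=\max_\pm\sup_{I_k}F_k^\pm<\infty$. Then $f(\pm z)\le N_ks_k(z)$ on $I_k$.

Write $\rho=\rho_{k+1}$. By (J2) with $(\lambda,q)=(1,2)$, (J1) and (7.2), the first integral in $E_k^\pm$ is at most
$$\rho^{1+o(1)}+CN_k(k/\Lambda_k)^3.$$

To bound $\Omega_{k+1}$, use $f(z)\le N_k\rho^{1+o(1)}$ for $a_{k+1}<|z|\le2a_{k+1}$, and $f\le1$ everywhere. Then (J1) and (J2) give
$$\Omega_{k+1}\le\rho^{o(1)}+N_k\rho^{-1/4+o(1)}.$$
Stopping on exit from $D\cap(-y_{k+1},y_{k+1})$ shows that $f\le\rho^{2+o(1)}\Omega_{k+1}$ on that set. By (J1) and (J2), the rate of jumping into it from $\pm I_k$ is at most $\rho^{-5/4+o(1)}$. So the second integral in $E_k^\pm$ is at most $(1+N_k)\rho^{1/2+o(1)}$.

Thus $E_k^\pm\le(1+N_k)\Lambda_k^{-2}$ for large $k$. This implies $1+N_k\le2(1+\Omega_k)$, and therefore
$$E_k^\pm\le2(1+\Omega_k)\Lambda_k^{-2}. \tag{7.4}$$

### Induction

Put $q_{k_0}=4\Lambda_{k_0}^{-2}$ and $q_k=q_{k-1}+Ce^{-\eta k/4}$, with a suitable absolute constant $C$. For large $k_0$, all $q_k\le1/2$. We claim that
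$$f(x)\ge s_k(x),\qquad f(-x)\le q_kf(x)\qquad(x\in I_k).$$
For $k=k_0$ this follows from (7.4). Assume it for $k-1$, and define
$$\tilde\nu=\int_{\rho_k^2/4}^{\rho_k^2}p_t\,\mu(t)\,dt,\qquad A^\pm(x)=\int_{a_k}^{2a_k}\tilde\nu(z-x)f(\pm z)\,dz,\qquad\alpha=A^+(0).$$
Since $(a_k,2a_k)\subset I_{k-1}$, we have $A^-\le q_{k-1}A^+$. By (J1), and by (J2) with $(\lambda,q)=(1,2)$ and $(1/4,1)$,
$$0\le O_k(x)-A^+(x)-A^-(-x)\le\rho_k^{o(1)}. \tag{7.5}$$

For $\rho_k\le z-a_k\le2\rho_k$, restricting to $t\ge(1-1/k)\rho_k^2$ gives $\tilde\nu(z)\ge\rho_k^{-9/4+o(1)}$. With (7.2) and the induction hypothesis, this yields
$$\alpha\ge\rho_k^{-1/4+o(1)}.$$

Next, $p_t(z-x)/p_t(z)=e^{x(2z-x)/4t}$ and $a_ky_k=k\rho_k^2$. So for $0\le x<y_k$,
$$A^+(-x)\le\alpha,\qquad\alpha e^{kx/(4y_k)}\le A^+(x)\le\alpha e^{4k}.$$
In particular $\Omega_k\le3e^{4k}\alpha$. Since $e^{4k}\Lambda_k^{-2}\to0$, the errors in (7.4) and (7.5) add up to at most $\alpha$. Therefore, on $I_k$,
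$$F_k^+\ge A^+,\qquad F_k^-\le q_{k-1}A^++2\alpha.$$
Apply $G_{I_k}$ and use (7.3). For $x\in I_k$ we obtain
$$f(x)\ge c\,\alpha e^{\eta k/4}s_k(x)\ge s_k(x),\qquad f(-x)\le q_{k-1}f(x)+2\alpha s_k(x)\le q_kf(x).$$
This proves the claim, and hence (7.1).

### Conclusion

Now fix $k_0$, put $I=I_{k_0}$ and take $x_0\in I$. The kernel $\nu(z-x)$ is bounded above and below for $x\in I$ and $z\in D\setminus I$. Hence, for $x\in I$ and $y\in D$ near $0$,
$$G_D(x,y)\asymp s_I(x)\int_{D\setminus I}G_D(z,y)\,dz\asymp s_I(x)\,\mathbb E_y\tau_D.$$
The second comparison follows by integrating the first over $I$. By symmetry, $M(\pm x,y)\asymp s_I(x)$.

Suppose that only one Martin point lies above $0$. By bounded convergence,
$$\frac{f(-y)}{f(y)}=\frac{\int_IM(-x,y)\,dx}{\int_IM(x,y)\,dx}$$
then has a limit as $y\to0$ in $D$. By (7.1), this ratio is at most $1/2$ for $y>0$ and at least $2$ for $y<0$. This is a contradiction. ∎
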